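\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,graphicx}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\nM}{n_{\mathrm M}}
\newcommand{\dd}{\,\mathrm{d}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Limits of Robust Loss Design: Optimal Regularized M-Estimation, Deep ReLU Networks and Phase Transitions under Heavy Tails}
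\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what can be gained in heavy-tailed regression by choosing the loss, the hypothesis class and the penalty of an empirical risk minimizer. The noise has a conditional moment of order $m>1$, and the regression function lies in an arbitrary bounded class that contains the constants. For every such class and every design, we characterize, up to a logarithmic factor, the sample size at which some regularized M-estimator has small risk and small generalization gap. The losses need not be convex and the penalties are unrestricted. The Huber loss over a finite sieve, with no penalty, is always optimal among these procedures. It can nevertheless be polynomially worse than the minimax rate. For deep ReLU networks with effective sample size $\tilde n$ and finite-variance noise, the best rate is $\tilde n^{-1/3}$, although $\tilde n^{-1/2}$ is attainable by other means. For functions of bounded variation in dimension $d\ge2$ the two rates are $n^{-1/(2d+1)}$ and $n^{-1/(2d)}$. For smooth losses these two barriers need no condition on the generalization gap: they hold whenever both the predictions and the fitted values are required to be accurate.
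\end{abstract}

\section{Introduction}

Most statistical guarantees for deep neural networks concern an estimator that minimizes an average loss, possibly plus a penalty, over a class of networks. With the squared loss and light-tailed noise, such estimators are nearly minimax optimal in many models \cite{SH,KL}. Heavy tails change this. A flexible class can place a bump at each large response, and least squares then converges at a slower polynomial rate \cite{HW,KP}.

The usual remedy, going back to Huber \cite{Hub}, is to change the loss. When the target is a conditional mean and the noise may be skewed, the robustification parameter has to grow with the sample size \cite{Cat,SZF}. Fan, Gu and Zhou (2024) \cite{FGZ} carried out this program for ReLU networks and $m\ge2$ moments. They obtained the rate $\tilde n^{-(m-1)/(2m-1)}$, where $\tilde n$ is the sample size divided by the complexity of the network. Ding, Li and Xue (2025) \cite{DLX}, whose work is our starting point, proved sub-Gaussian deviation bounds for all large values of the Huber parameter and covered $1<m<2$.

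Under finite variance these results give $\tilde n^{-1/3}$. Estimators built from pairwise robust tests attain the Gaussian rate $\tilde n^{-1/2}$ \cite{LM,LN}, but they do not minimize an average loss. The lower bound in \cite{FGZ} does not settle whether this difference is essential. It treats the Huber loss on unpenalized networks, and it works by exhibiting a poor network that fits the data better than the truth. A redescending loss, a new architecture or a well-chosen penalty might do better.
\begin{center}
\it (Q1) Can some choice of loss, architecture and penalty attain the minimax rate under heavy-tailed noise?
\end{center}

The question is not specific to networks. For a general bounded class and finite variance, the minimax rate is governed by local metric entropy \cite{Bir,YB,LN}. For empirical risk minimization, the available theory consists of upper bounds for particular losses, together with examples showing that some of them cannot be improved \cite{HW,KP,FGZ,DLX}. Lower bounds covering all convex losses or all convex penalties are known in certain linear models \cite{CKMY,CS,CM}. We know of none for a general function class in which the loss and the penalty are both free.
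\begin{center}
\it (Q2) For a given function class and moment order, what is the best rate of any regularized M-estimator, and which loss attains it?
\end{center}

\subsection{Our Main Contributions}

Write $q=m/(m-1)$ and $\bar q=2\vee q$.
\begin{enumerate}
\item \textbf{The Optimal Regularized M-Estimator.}
Theorem~\ref{thm:main} answers (Q2) for every bounded class containing the constants, among estimators whose generalization gap is as small as their risk bound. No convexity, entropy growth or Donsker condition is imposed. No loss and no penalty can improve on Huber regression over a suitable sieve by more than a logarithmic factor in the sample size.

\item \textbf{A Barrier for Deep ReLU Networks.}
Theorem~\ref{thm:bump} and Corollary~\ref{cor:relu} answer (Q1) in the negative. When the truth is a ReLU network, the best rate is $\tilde n^{-(m-1)/(2m-1)}$ for every $m>1$. For $m\ge2$ and smooth losses, the lower bound holds for every hypothesis class and every penalty, with no condition on the generalization gap.

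\item \textbf{Phase Transitions.}
Theorems~\ref{thm:phase} and~\ref{thm:besov} locate the boundary between the regimes in which M-estimation can and cannot be minimax, under uniform entropy conditions and over Besov balls. Table~\ref{tab} collects the exponents.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Exponents $\theta$ in the rate $\tilde n^{-1/\theta}$. The third row has matching upper and lower bounds. The other rows are upper bounds.}\label{tab}
\resizebox{\linewidth}{!}{\begin{tabular}{l|c|c|c}
\hline
 & ReLU networks & $L^\infty$ entropy exponent $\gamma$ & Bounded variation, $d\ge2$\\ \hline
Least squares \cite{DLX} & $2q$ & $\max\{2+\gamma,2\gamma,2q\}$ & \\
Deep Huber \cite{FGZ,DLX} & $q+1$ if $m\ge2$; $2q$ if $m<2$ & & \\
Best regularized M-estimator & $q+1$ & $\max\{\bar q+\gamma,q+1\}$ & $2d+q-1$\\
Pairwise tests (Lemma~\ref{lem:info}) & $\bar q$ & $\bar q+\gamma$ & $2d+\bar q-2$\\ \hline
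\end{tabular}}
\end{table}

\subsection{Organization}

Section~\ref{sec:over} describes the model and the estimators. Section~\ref{sec:main} states the general characterization, Section~\ref{sec:relu} treats networks, and Section~\ref{sec:phase} derives the phase transitions. Section~\ref{sec:concl} records what remains open. The supplement contains complete proofs.

\subsection{Notations and Terminologies}

The design distribution is $P$. We write $\|\cdot\|$ for the $L^2(P)$ norm and $\|\cdot\|_n$ for its empirical version. A \emph{$\delta$-net} of $\Fcal$ is a finite set of functions with values in $[-1,1]$, not necessarily in $\Fcal$, such that every $f\in\Fcal$ is within $\|\cdot\|$-distance $\delta$ of one of them. A set is \emph{$\delta$-separated} if its pairwise distances exceed $\delta$. The $\varepsilon_i$ are independent Rademacher signs.

The constants $c,C>0$ may change from line to line. They depend only on $m$, on the constant $L$ of Assumption~\ref{ass:loss}, and on the fixed parameters $\kappa,d,\gamma,s,p$ of the examples. The symbols $\lesssim_{\log}$ and $\asymp_{\log}$ also hide powers of $\log(1/\delta)$ and, for networks, of $\log(DW)$. All estimators, and the quantities evaluated at them, are assumed measurable.

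\section{Overview of Main Results}\label{sec:over}

\subsection{Regularized M-Estimators}

We observe $n$ independent copies of $(X,Y)$, where $Y=f(X)+\xi$ and $X\sim P$.

\begin{assumption}[Model]\label{ass:model}
The functions in $\Fcal$ take values in $[-1,1]$, and $\Fcal$ contains all constants in $[-1,1]$. The law $\mu$ of $(X,Y)$ belongs to the set $\Pcal$ of laws with
\[
f\in\Fcal,\qquad \EE[\xi\mid X]=0,\qquad \EE[|\xi|^m\mid X]\le1 .
\]
\end{assumption}

\begin{assumption}[Loss]\label{ass:loss}
The loss is $\rho(x)=\int_0^x\psi$, where for a fixed $L\ge1$,
\[
|\psi(x)|\le L(1+|x|)\quad(x\in\RR),\qquad x\psi(x)\ge x^2/L\quad(|x|\le1).
\]
\end{assumption}

Both assumptions are in force throughout. The second one fixes the scale of the loss near zero and excludes faster than quadratic growth. It holds for the squared, absolute and check losses. It also holds, with a single $L$, for the Huber, Catoni, Cauchy, Welsch and Tukey losses with any robustification parameter $\tau\ge2$. The Huber loss has $\psi(x)=(-\tau)\vee(x\wedge\tau)$.

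Put $\ell_g(x,y)=\rho(y-g(x))-\rho(y)$. A \emph{regularized M-estimator with tolerance $\delta^2$} is specified by a loss, a class $\Hcal$ of functions and a map $\pen:\Hcal\to\RR$. It is any estimator $\hat g\in\Hcal$ with
\begin{equation}\label{eq:M}
\PP_n\ell_{\hat g}+\pen(\hat g)\le\inf_{g\in\Hcal}\{\PP_n\ell_g+\pen(g)\}+\delta^2 .
\end{equation}
The triple $(\rho,\Hcal,\pen)$ may depend on $n,\delta,m,P$ and $\Fcal$, but not on the data. A penalty on network weights is covered by taking its infimum over all weights that represent $g$.

\begin{definition}[Accuracy]\label{def:acc}
An estimator satisfying \eqref{eq:M} is \emph{$\delta$-accurate} if the functions in $\Hcal$ take values in $[-1,1]$ and, for all $\mu\in\Pcal$,
\[
\EE\|\hat g-f\|^2\le\delta^2,\qquad \EE(\mu-\PP_n)\ell_{\hat g}\le\delta^2 .
\]
Let $\nM(\delta)$ be the least $n$ for which a $\delta$-accurate estimator exists. Let $n_*(\delta)$ be the least $n$ for which an estimator of any kind has risk at most $\delta^2$ on $\Pcal$.
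\end{definition}

The second quantity is the generalization gap, or optimism \cite{Efr}. Localized empirical process arguments bound it together with the risk.

Some requirement at the sample points is unavoidable. If $P$ has no atoms, any estimator with values in $[-1,1]$ can be changed at $X_1,\dots,X_n$ into a least squares estimator over all such functions, without changing its risk. Besides Definition~\ref{def:acc}, we therefore also study the requirement that predictions and fitted values are both accurate:
\begin{equation}\label{eq:two}
\EE\|\hat g-f\|^2\le\delta^2\quad\text{and}\quad\EE\|\hat g-f\|_n^2\le\delta^2\qquad\text{for all }\mu\in\Pcal .
\end{equation}

\subsection{Optimality and Suboptimality of the Huber Loss}

\begin{theorem}[Informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:relu}]
If some regularized M-estimator is $\delta$-accurate with $n$ observations, then unpenalized Huber regression over a finite class is $C\delta$-accurate with $Cn\log^q(1/\delta)$ observations. For ReLU networks and $m\ge2$, every regularized M-estimator with a smooth loss needs, up to logarithms, $\delta^{-1/(m-1)}$ times as many observations to satisfy \eqref{eq:two} as an estimator based on pairwise tests.
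\end{theorem}

\section{The Optimal Regularized M-Estimator}\label{sec:main}

\subsection{A Characterization for Every Function Class}

Let $\mathcal M(\delta,r)$ be the largest size of a $\delta$-separated subset of $\Fcal$ contained in an $L^2(P)$ ball of radius $r$. The sample size given by the classical local entropy condition \cite{Bir,YB} is
\[
N_0(\delta)=\sup_{r\ge\delta}\ r^{-2}\log\mathcal M(\delta,r).
\]
For a finite class $\Gcal$ and a noise level $\sigma>0$, consider the following version of the offset Rademacher complexity of \cite{LRS}:
\[
\Omega_k(\Gcal,\sigma)=\max_{g_0\in\Gcal}\EE\max_{g\in\Gcal}\Bigl\{\frac\sigma k\sum_{i=1}^k\varepsilon_i(g-g_0)(X_i)-\|g-g_0\|^2\Bigr\}.
\]
By convexity it is nonincreasing in $k$ and nondecreasing in $\sigma$. Let $k(\Gcal,\delta,\sigma)$ be the least $k\ge1$ with $\Omega_k(\Gcal,\sigma)\le\delta^2$. For $0<\delta\le1$ define
\begin{equation}\label{eq:N}
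N(\delta)=N_0(\delta)+\inf_{\Gcal\text{ a $\delta$-net of }\Fcal}\ \sup_{\delta\le\sigma\le1}\ \sigma^{-q}\,k(\Gcal,\delta,\sigma).
\end{equation}
This quantity is nonincreasing in $\delta$ and depends only on $\Fcal$, $P$ and $m$.

\begin{theorem}\label{thm:main}
There are $C,\delta_0>0$, depending only on $m$ and $L$, such that the following hold for all $\Fcal$, $P$ and $\delta\le\delta_0$.
\begin{enumerate}
\item[(i)] If a $\delta$-accurate estimator based on $n$ observations exists, then $N(C\delta)\le Cn$.
\item[(ii)] If $n\ge CN(\delta)\log^q(1/\delta)$, then the minimizer of the Huber loss with $\tau=\delta^{-1/(m-1)}$ over a suitable $2\delta$-net of $\Fcal$ is $C\delta$-accurate. It also satisfies \eqref{eq:two} with $C\delta$ in place of $\delta$.
\end{enumerate}
Consequently, after enlarging $C$,
\[
C^{-1}N(C\delta)\le\nM(\delta)\le C\,N(\delta/C)\log^q(1/\delta).
\]
\end{theorem}

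\begin{remark}[Interpretation of Theorem~\ref{thm:main}]
A sample can contain $k$ errors of size $(n/k)^{1/m}$. On the empirical loss they act like a regression problem with $k$ observations and noise level $\sigma=(k/n)^{1/q}$. They can also move the mean of $Y$ by about $\sigma$. A loss may ignore them when $\sigma\ll\delta$. Part (i) says that when $\sigma\gg\delta$, no loss can ignore them and no penalty can offset them. The estimator must then succeed in the smaller problem, which requires $n\sigma^q\ge k(\Gcal,\delta,\sigma)$ for some net. Rademacher averages over subsamples of all sizes were used to prove upper bounds for least squares by Han and Wellner \cite{HW}, and the proof of (ii) follows that idea.
\end{remark}

The next result bounds $N$ by entropies. Let $H(\delta,a)=\log(2K)$, where $K$ is the least number of functions such that every $f\in\Fcal$ satisfies $\|(|f-g|-a)_+\|\le\delta$ for one of them, $g$. This is an $L^2$ entropy that disregards differences of height at most $a$.

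\begin{proposition}\label{prop:entropy}
Let $\delta\le1/2$ and $\delta'=(4+\sqrt{\log_2(1/\delta)})\,\delta$.
\begin{enumerate}
\item[(i)] $N_0(\delta)\le N(\delta)\le C\delta^{-1/(m-1)}N_0(\delta)$, and the upper bound is attained by a net contained in $\Fcal$.
\item[(ii)] If $\delta'\le1$, then $N(\delta')\lesssim_{\log}\delta^{-2}H(\delta,\delta)+\delta^{-q-1}\sup_{\delta\le a\le1}aH(\delta,a)$.
\end{enumerate}
\end{proposition}

Thus M-estimation never needs much more than $\delta^{-1/(m-1)}$ times the Gaussian sample size. Section~\ref{sec:relu} shows that ReLU networks attain this worst case.

\subsection{Proof Sketch for Theorem~\ref{thm:main}}

\paragraph*{Step 1. From an estimator to a net.}
An accurate estimator yields, for each $f$, a deterministic near-minimizer $g_f$ of the penalized population loss that lies close to $f$. These functions form a net. Comparing two of them bounds the difference of their penalties, and the penalty plays no further role.

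\paragraph*{Step 2. The score must grow linearly.}
Accuracy for constant regression functions under skewed noise forces $\psi$ to be of order $t$, on average over $[t,2t]$, for all $t$ up to $c\,\delta^{-1/(m-1)}$.

\paragraph*{Step 3. Outliers produce a Rademacher process.}
Under symmetric outliers of size $t$, the loss process dominates a multiple of the Rademacher process at the outliers. A small generalization gap then bounds $\Omega_k$ for the net of Step 1.

\section{A Barrier for Deep ReLU Networks}\label{sec:relu}

Bumps placed at outliers drive the lower bounds for specific estimators in \cite{HW,FGZ}. We use the following form of this property. It is imposed on the class of possible truths, so it places no restriction on the hypothesis class $\Hcal$.

\begin{definition}[Bumps]\label{def:bump}
Fix $\kappa\in(0,1]$. The class $\Fcal$ \emph{carries $(j,M)$-bumps} if there are disjoint sets $A_{b,l}$, $1\le b\le j$, $1\le l\le M$, of equal probability and of total probability at least $\kappa$, with the following property. For every $\omega\in\{1,\dots,M\}^j$ there is $f_\omega\in\Fcal$ such that
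\[
0\le f_\omega\le1,\qquad f_\omega=1\text{ on }\textstyle\bigcup_bA_{b,\omega_b},\qquad Pf_\omega\le2/M .
\]
\end{definition}

\begin{theorem}\label{thm:bump}
Suppose $\Fcal$ carries $(j,M)$-bumps, $M\ge C$ and $\delta^2\le c/M$.
\begin{enumerate}
\item[(i)] For every $m>1$, $\nM(\delta)\ge c\,jM^{(q+1)/2}$.
\item[(ii)] Suppose $\psi$ is $L$-Lipschitz, and let $\Hcal$ and $\pen$ be arbitrary. The functions in $\Hcal$ may be unbounded. If $\hat g$ satisfies \eqref{eq:M} and \eqref{eq:two}, then
\[
n\ge c\,jM^{1+\nu/2},\qquad \nu=\frac1{m-1}\wedge\frac2m .
\]
For $m\ge2$ this is the same bound as in (i).
\end{enumerate}
\end{theorem}

Let $\Fcal(d,D,W)$ be the class of fully connected ReLU networks on $[0,1]^d$ with depth $D$ and width $W$, truncated to $[-1,1]$, as in \cite{FGZ,DLX}.

\begin{corollary}[ReLU networks]\label{cor:relu}
Let $\Fcal=\Fcal(d,D,W)$, let $P$ be uniform, and suppose $\delta\le c$, $D\ge C$ and $W\ge C\log(1/\delta)$. For every $m>1$,
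\[
\nM(\delta)\asymp_{\log}(DW)^2\delta^{-q-1},\qquad n_*(\delta)\lesssim_{\log}(DW)^2\delta^{-\bar q}.
\]
The first bound is attained by Huber regression over a finite set of networks. If $m\ge2$, every estimator that satisfies \eqref{eq:M} and \eqref{eq:two} with an $L$-Lipschitz $\psi$ has $n\gtrsim_{\log}(DW)^2\delta^{-q-1}$. Both upper bounds remain valid under \eqref{eq:two}.
\end{corollary}

\begin{remark}[Comparison with \cite{FGZ} and \cite{DLX}]
With $\tilde n=n/(DW)^2$, the best rate is $\tilde n^{-(m-1)/(2m-1)}$. For $m\ge2$, the stochastic error found in \cite{FGZ} is therefore a limit of regularized M-estimation itself. For $1<m<2$, optimizing $\tau$ in the Huber bound of \cite{DLX} gives the least squares rate $\tilde n^{-(m-1)/(2m)}$, and our rate is polynomially faster.
\end{remark}

\section{Phase Transitions in Heavy-Tailed M-Estimation}\label{sec:phase}

\subsection{Classes with Uniform Covering Entropy}

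For $\gamma\ge0$ and $D_\Fcal\ge3$, consider all pairs $(\Fcal,P)$ whose sup-norm covering numbers satisfy
\begin{equation}\label{eq:ent}
\log\mathcal N(x,\Fcal,L^\infty)\le D_\Fcal\,x^{-\gamma}\log\frac1{x\delta},\qquad0<x\le1 .
\end{equation}
Up to the form of the logarithm, this is the entropy condition of \cite{DLX}.

\begin{theorem}\label{thm:phase}
For $\delta\le c$, with suprema over the pairs satisfying \eqref{eq:ent},
\[
\sup\nM(\delta)\asymp_{\log}D_\Fcal\,\delta^{-\max\{\bar q+\gamma,\ q+1\}},\qquad
\sup n_*(\delta)\asymp_{\log}D_\Fcal\,\delta^{-\bar q-\gamma}.
\]
\end{theorem}

There are three regimes. The exponent $2+\gamma$ is the Gaussian one. The exponent $q+\gamma$ is the price of infinite variance and is paid by every estimator. The exponent $q+1$ is paid only by M-estimators, and it dominates exactly when
\[
\gamma<1\wedge\frac1{m-1}.
\]

\subsection{Besov Balls and Bounded Variation}

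The extremal classes above vary with $\delta$. The gap also occurs for fixed classical classes. Let $P$ be uniform on $[0,1]^d$, and let $0<s\le1$, $1\le p<2$ and $sp<d$. Let $\Bcal^s_p$ consist of all $f:[0,1]^d\to[-1,1]$ such that
\[
\int|f(x+v)-f(x)|^p\dd x\le|v|^{sp}\qquad\text{for all }v\in\RR^d,
\]
where the integral is over the $x$ with $x,x+v\in[0,1]^d$.

\begin{theorem}\label{thm:besov}
Put $\gamma=d/s$ and $\beta=2d/(sp)$. For $\Fcal=\Bcal^s_p$ and $\delta\le c$,
\[
\nM(\delta)\asymp_{\log}\delta^{-\max\{\bar q+\gamma,\ q-1+\beta\}},\qquad
c\,\delta^{-\bar q-\gamma}\le n_*(\delta)\lesssim_{\log}\delta^{-\bar q-\max\{\gamma,\ \beta-2\}}.
\]
Hence M-estimation is minimax up to logarithms if and only if $q-1+\beta\le\bar q+\gamma$.
\end{theorem}

For $s=p=1$ and $d\ge2$, the class is a total variation ball up to constants depending on $d$. The best M-estimator then has rate $n^{-1/(2d+1/(m-1))}$, which is polynomially suboptimal for \emph{every} finite $m$. For $m\ge2$ the rate $n^{-1/(2d)}$ is attainable, and Theorem~\ref{thm:bump}(ii) gives the same barrier for smooth losses under \eqref{eq:two} alone.

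\section{Conclusion}\label{sec:concl}

A loss that estimates a mean to accuracy $\delta$ must respond linearly to errors as large as $\delta^{-1/(m-1)}$. Formula \eqref{eq:N} gives the cost of this response for each function class. Huber regression over a sieve pays no more, and no penalty reduces the cost.

Our lower bounds concern losses of the residual and criteria fixed before seeing the data. They do not apply to multi-stage or min--max procedures. The sieve in Theorem~\ref{thm:main} may depend on $P$, and we make no computational claim for it. We do not know whether the factor $\log^q(1/\delta)$ is needed, or whether Theorem~\ref{thm:bump}(ii) is sharp for $m<2$.

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand\thesection{S\arabic{section}}
\renewcommand\theequation{S\arabic{equation}}
\begin{center}\Large Supplementary Material\end{center}

\section{Auxiliary Inequalities}

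We use two standard facts for maxima over a finite index set with an arbitrary deterministic offset $c(g)$. \emph{Symmetrization} gives
\[
\EE\max_g\{(\PP_n-\mu)W_g+c(g)\}\le\EE\max_g\Bigl\{\frac2n\sum_i\varepsilon_iW_g(Z_i)+c(g)\Bigr\}
\]
for independent $Z_i\sim\mu$. \emph{Contraction} \cite[Lemma 5]{MZ} states that if $|a_i(g)-a_i(g')|\le|b_i(g)-b_i(g')|$ for all $i,g,g'$, then
\[
\EE\max_g\Bigl\{\sum_i\varepsilon_ia_i(g)+c(g)\Bigr\}\le\EE\max_g\Bigl\{\sum_i\varepsilon_ib_i(g)+c(g)\Bigr\}.
\]

\begin{lemma}\label{lem:bern}
Let $\Gcal$ be finite, $|W_g|\le B$ and $\mu W_g^2\le Bd_g^2$ with $d_g\ge0$. Put $Z=\max_g\{(\PP_k-\mu)W_g-d_g^2\}$.
\begin{enumerate}
\item[(i)] $\EE Z\le2Bk^{-1}\log|\Gcal|$.
\item[(ii)] Suppose $\log|\{g:d_g\le r\}|\le Ar^2$ for all $r\ge\delta$, where $A\ge\delta^{-2}$. If $k\ge8BA$, then $\EE Z\le\delta^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\theta=1/(2B)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\EE e^{\theta k(\PP_k-\mu)W_g}\le e^{kd_g^2/(4B)}$. Jensen's inequality gives
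\[
\EE Z\le\frac{2B}k\log\sum_ge^{-kd_g^2/(4B)} .
\]
This proves (i). In (ii) the sum is at most $\sum_{i\ge1}e^{Ai\delta^2-2A(i-1)\delta^2}\le e^{2A\delta^2}$.
\end{proof}

The following bounds for unrestricted estimators are standard. Part (iii) is a simple version of the tournaments of \cite{Bir,LM}.

\begin{lemma}\label{lem:info}
Let $\delta\le c$.
\begin{enumerate}
\item[(i)] $N_0(4\delta)\le Cn_*(\delta)$.
\item[(ii)] Let $\varphi_1,\dots,\varphi_K$ take values in $[0,1]$, have disjoint supports of probability at most $1/K$, and satisfy $\|\varphi_b\|^2\ge\kappa/K$. Suppose $\Fcal$ contains $\eta\sum_b\omega_b\varphi_b$ for all $\omega\in\{0,1\}^K$, where $\eta=C\delta$. Then $n_*(\delta)\ge cK\delta^{-\bar q}$. In particular $n_*(\delta)\ge c\,\delta^{-\bar q}$ always.
\item[(iii)] Suppose $\Fcal$ has a $\delta$-net of size at most $e^H$, where $H\ge\log(1/\delta)$. If $n\ge CH\delta^{-\bar q}$, some estimator satisfies \eqref{eq:two} with $C\delta$ in place of $\delta$.
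\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use centered Gaussian noise with $\EE|\xi|^m=1$. Take $K\ge2$ functions that are $4\delta$-separated and lie in a ball of radius $r$. An estimator with risk at most $\delta^2$ identifies the true one with probability at least $3/4$. Under the uniform prior, Fano's inequality bounds the mutual information below by $\log K-0.563-\frac14\log(K-1)\ge\frac16\log K$. The mutual information is at most $Cnr^2$.

(ii) By Assouad's lemma, the maximal risk is at least $c\,\eta^2$ if neighboring vertices $\omega$ give sample laws within total variation distance $1/2$. With Gaussian noise this holds for $n\le cK\eta^{-2}$. Alternatively, put $T=(2\eta)^{-1/(m-1)}$, and let $Y=T$ with conditional probability $f(X)/T$ and $Y=0$ otherwise. Then $\EE[|\xi|^m\mid X]\le2\eta T^{m-1}=1$, and the distance is at most $n\eta/(KT)\le Cn\eta^q/K$. The last claim is the case $K=1$, $\varphi_1=1$.

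(iii) For $g,g'$ in the net, $(Y-g(X))^2-(Y-g'(X))^2$ has mean $\|g-f\|^2-\|g'-f\|^2$ and $L^{m\wedge2}$ norm at most $6\|g-g'\|$. With probability $1-\alpha$, the median of means estimates the mean of a variable of $L^{m\wedge2}$ norm $v$ within $Cv(\log(e/\alpha)/n)^{1/\bar q}$ \cite[Lemma 2]{BCL}. So with probability $1-\delta^2$ we have, for all pairs, estimates $\hat\Delta(g,g')$ with error at most $\delta\|g-g'\|$.

Let $\hat g$ minimize $\max_{g'}\hat\Delta(g,g')$, and let $g_0$ be a point of the net with $\|g_0-f\|\le\delta$. On this event,
\[
\max_{g'}\hat\Delta(g_0,g')\le\sup_{x\ge0}\{\delta^2-x^2+\delta(x+\delta)\}\le3\delta^2 .
\]
Hence $x=\|\hat g-f\|$ satisfies $x^2-\delta^2-\delta(x+\delta)\le\hat\Delta(\hat g,g_0)\le3\delta^2$, so $x\le3\delta$. This bounds the risk. Lemma~\ref{lem:bern}(i) with $W_g=(g-f)^2$ gives $\EE\|\hat g-f\|_n^2\le2\EE\|\hat g-f\|^2+8H/n$.
\end{proof}

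\section{Proof of Results in Section~\ref{sec:main}}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Let $\hat g$ be $\delta$-accurate. By Lemma~\ref{lem:info},
\begin{equation}\label{eq:nlow}
N_0(4\delta)\le Cn,\qquad n\ge c\,\delta^{-\bar q}.
\end{equation}

\textbf{Step 1. Deterministic near-minimizers.}
Fix $\mu\in\Pcal$ with regression function $f$. Write $J_n(g)=\PP_n\ell_g+\pen(g)$, $J_\mu(g)=\mu\ell_g+\pen(g)$ and $J_\mu^*=\inf_\Hcal J_\mu$. Since $|\ell_g|\le L(2+|y|)$, condition \eqref{eq:M} implies that $\pen$ is bounded below and that $\pen(\hat g)$ is integrable. Accuracy and \eqref{eq:M} give
\[
J_\mu^*\le\EE J_\mu(\hat g)\le\EE J_n(\hat g)+\delta^2\le J_\mu^*+2\delta^2 .
\]
Some realization $g_\mu$ of $\hat g$ therefore satisfies
\begin{equation}\label{eq:gmu}
J_\mu(g_\mu)-J_\mu^*+\|g_\mu-f\|^2\le3\delta^2 .
\end{equation}
For every finite $\Gcal\subset\Hcal$ we also obtain
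\begin{equation}\label{eq:master}
\EE\max_{g\in\Gcal}\bigl\{(\mu-\PP_n)\ell_g-[J_\mu(g)-J_\mu(g_\mu)]\bigr\}\le J_\mu(g_\mu)-\EE J_n(\hat g)+\delta^2\le5\delta^2 .
\end{equation}

\textbf{Step 2. Eliminating the penalty.}
Let $U$ be uniform on $[-\frac14,\frac14]$ and, for $t\ge1$, let $V_t$ be uniform on $[t,2t]$. Let $\mathcal Q$ be the set of centered laws with $m$th absolute moment at most one that are mixtures of the laws of $U+\Delta$, $|\Delta|\le\frac14$, and of $\pm V_t$, $t\ge1$. Write $(f,Q)$ for the model with regression function $f$ and noise $\xi\sim Q$ independent of $X$. Put $\Psi_Q(x)=\EE\psi(\xi+x)$.

For the uniform law on $[a,b]$, this function has derivative $[\psi(b+x)-\psi(a+x)]/(b-a)$ almost everywhere. Assumption~\ref{ass:loss} thus shows that $\Psi_Q$ is $14L$-Lipschitz on $[-2,2]$ for each of the uniform laws above and for their mixtures. It also shows that
\begin{equation}\label{eq:slope}
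\Psi_U'\ge1/L\quad\text{almost everywhere on }[-\tfrac14,\tfrac14].
\end{equation}
By the Lipschitz property, for $\mu=(f,Q)$ and $g,g'\in\Hcal$,
\[
\mu(\ell_g-\ell_{g'})=-\Psi_Q(0)\,P(g-g')+O\bigl(\|g-f\|^2+\|g'-f\|^2\bigr).
\]

Now let $\mu=(f_0,Q)$ with $Q\in\mathcal Q$, and let $\mu'=(f,U)$. Write $g_f=g_{\mu'}$ and $b_Q=\Psi_Q(0)-\Psi_U(0)$. Put $a=J_\mu(g_f)-J_\mu(g_\mu)$ and $a'=J_{\mu'}(g_\mu)-J_{\mu'}(g_f)$. By \eqref{eq:gmu}, $a,a'\ge-3\delta^2$. The penalties cancel in their sum, and
\begin{equation}\label{eq:sum}
a+a'=-b_Q\,P(g_f-g_\mu)+O\bigl(\delta^2+\|f-f_0\|^2\bigr).
\end{equation}
Take the constants $f_0=0$ and $f=5\delta\,\mathrm{sgn}(b_Q)$. Then $b_QP(g_f-g_\mu)\ge|b_Q|\delta$ by \eqref{eq:gmu}, so
\begin{equation}\label{eq:bias}
|b_Q|\le C\delta\qquad\text{for all }Q\in\mathcal Q .
\end{equation}
For general $f_0,f\in\Fcal$ we have $\|f-f_0\|\le\|g_f-g_{f_0}\|+4\delta$. Inserting \eqref{eq:bias} in \eqref{eq:sum} gives a constant $C_2=C_2(L)$ with
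\[
a\le C\delta^2+C_2\|g_f-g_{f_0}\|^2 .
\]

Let $\Fcal_\delta$ be a maximal $4\delta$-separated subset of $\Fcal$. It is finite by \eqref{eq:nlow}, and $\Gcal=\{g_f:f\in\Fcal_\delta\}$ is a $6\delta$-net of $\Fcal$. Fix $f_0\in\Fcal_\delta$ and write $g_0=g_{f_0}$, $h=g-g_0$ and $u=g-f_0$. Since $(\mu-\PP_n)\ell_{f_0}$ has mean zero, \eqref{eq:master} yields, for $\mu=(f_0,Q)$ and every $Q\in\mathcal Q$,
\begin{equation}\label{eq:master2}
\EE\max_{g\in\Gcal}\bigl\{(\mu-\PP_n)(\ell_g-\ell_{f_0})-C_2\|h\|^2\bigr\}\le C\delta^2 .
\end{equation}

\textbf{Step 3. The score grows linearly.}
Let $t\ge1$, $p=\frac14(2t)^{-m}$ and $\Delta=3pt/(2(1-p))$, so that $\Delta\le\frac14$. Write $\Psi_\pm=\Psi_{\pm V_t}$. The mixture of $U-\Delta$ and $V_t$ with weights $1-p$ and $p$ is in $\mathcal Q$. For this law, \eqref{eq:slope} gives
\[
b_Q\le-\frac{3pt}{2L}+p\,[\Psi_+(0)-\Psi_U(0)].
\]
Applying \eqref{eq:bias} to this law and to its reflection, we get
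\[
\min\{\Psi_+(0)-\Psi_U(0),\ \Psi_U(0)-\Psi_-(0)\}\ge\frac{3t}{2L}-\frac{C\delta}p .
\]
Let $Q_t\in\mathcal Q$ be the mixture of $U$, $V_t$ and $-V_t$ with weights $1-p$, $p/2$ and $p/2$. Put $\Psi_o=(\Psi_+-\Psi_-)/2$ and $\Psi_e=(\Psi_++\Psi_-)/2$. For $Q_t$, \eqref{eq:bias} reads $|\Psi_e(0)-\Psi_U(0)|\le C\delta/p$. Moreover $|\Psi_U(0)|\le2L$, and $\Psi_o,\Psi_e$ are $14L$-Lipschitz. Hence there is a constant $C_1$ such that, if $t\ge C_1$ and $pt\ge C_1\delta$,
\begin{equation}\label{eq:oe}
\Psi_o\ge\frac tL\quad\text{and}\quad|\Psi_e|\le\frac t{4L}\qquad\text{on }[-2,2].
\end{equation}

\textbf{Step 4. The Rademacher process at the outliers.}
Assume \eqref{eq:oe} and take $Q=Q_t$. Generate $\xi_i$ as a copy of $U$ if $I_i=0$ and as $\varepsilon_i$ times a copy of $V_t$ if $I_i=1$, where the $I_i$ are independent Bernoulli$(p)$ variables. Let $K=\sum_iI_i$. For $\bullet\in\{o,e,U\}$ put $G_\bullet(x)=\int_0^x\Psi_\bullet(-v)\dd v$.

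The conditional expectation of $(\mu-\PP_n)(\ell_g-\ell_{f_0})$ given $(I_i,I_iX_i,I_i\varepsilon_i)_{i\le n}$, that is, given the indices, positions and signs of the outliers, is $S_1+S_2+S_3$, where
\[
S_1=\frac1n\sum_iI_i\varepsilon_iG_o(u(X_i)),\qquad
S_2=\frac1n\sum_i\bigl[I_iG_e(u(X_i))-p\,PG_e(u)\bigr],
\]
and $S_3=(p-K/n)PG_U(u)$. By Jensen's inequality and \eqref{eq:master2},
\[
\EE\max_g\{S_1+S_2+S_3-C_2\|h\|^2\}\le C\delta^2 .
\]
Put $\lambda=t/(4LC_2)$ and
\[
\Phi=\EE\max_{g\in\Gcal}\Bigl\{\frac\lambda n\sum_iI_i\varepsilon_ih(X_i)-\|h\|^2\Bigr\}.
\]
By \eqref{eq:oe}, $G_o$ expands distances by at least $t/L$, and $G_e$ is $t/(4L)$-Lipschitz. Contraction gives the first bound below. Symmetrization and contraction give the second:
\[
\EE\max_g\{S_1-4C_2\|h\|^2\}\ge4C_2\Phi,\qquad
\EE\max_g\{-S_2-2C_2\|h\|^2\}\le2C_2\Phi .
\]
The variable $S_3(g_0)$ is centered, and $|S_3(g)-S_3(g_0)|\le C|K/n-p|\,\|h\|$. Using \eqref{eq:nlow},
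\[
\EE\max_g\{-S_3-C_2\|h\|^2\}\le C\,\EE(K/n-p)^2\le C\delta^2 .
\]
The maximum is subadditive, so these four bounds give $4C_2\Phi\le C\delta^2+2C_2\Phi$. Thus $\Phi\le C\delta^2$.

We have $\Phi=\EE F(K)$, where
\[
F(k)=\EE\max_{g\in\Gcal}\Bigl\{\frac\lambda n\sum_{i\le k}\varepsilon_ih(X_i)-\|h\|^2\Bigr\}.
\]
The function $F$ is nonnegative, and it is nondecreasing by Jensen's inequality. Since $\PP(K\ge\lfloor np\rfloor)\ge\frac12$, it follows that $F(\lfloor np\rfloor)\le C\delta^2$. This holds for every $g_0\in\Gcal$. Hence, if $k=\lfloor np\rfloor\ge1$,
\begin{equation}\label{eq:omega}
\Omega_k(\Gcal,\lambda k/n)\le C\delta^2 .
\end{equation}

\textbf{Step 5. Conclusion.}
Given $\sigma$, choose $t$ so that $pt=8LC_2\sigma$. Then $(2t)^{1-m}=64LC_2\sigma$ and $p=\frac14(64LC_2\sigma)^q$. There are constants $C_3,c_3$ such that for $C_3\delta\le\sigma\le c_3$ we have $t\ge C_1$, $pt\ge C_1\delta$ and, by \eqref{eq:nlow}, $np\ge1$. Then $\lambda k/n\ge\lambda p/2=\sigma$, and \eqref{eq:omega} gives $k(\Gcal,C\delta,\sigma)\le Cn\sigma^q$.

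For $c_3<\sigma\le1$, note that \eqref{eq:nlow} implies $\log|\{g\in\Gcal:\|h\|\le r\}|\le Cnr^2$ for $r\ge\delta$. Lemma~\ref{lem:bern}(ii) with $W_g=\sigma\varepsilon h(X)$ gives $k(\Gcal,\delta,\sigma)\le Cn\le Cn\sigma^q$. Together with \eqref{eq:nlow}, these bounds prove $N(C\delta)\le Cn$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Fix a $\delta$-net $\Gcal'$ and a number $N$ such that $N_0(\delta)\le N$ and $k(\Gcal',\delta,\sigma)\le N\sigma^q$ for all $\sigma\in[\delta,1]$. One may take $N=2N(\delta)$. Note that $N\ge\delta^{-q}$, and that $N\ge\delta^{-2}\log2$ because $\Fcal$ contains the constants $\pm\delta$.

For each point of a maximal $\delta$-separated subset of $\Fcal$, choose a point of $\Gcal'$ within distance $\delta$. The chosen points form a $2\delta$-net $\Gcal\subset\Gcal'$. A ball of radius $r\ge\delta$ contains at most $e^{4Nr^2}$ of them. Let $\hat g$ minimize the Huber loss over $\Gcal$. Fix $\mu\in\Pcal$, choose $g_0\in\Gcal$ with $\|g_0-f\|\le2\delta$, and write $h=g-g_0$.

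\textbf{Step 1. The population loss.}
Let $\delta_0$ be so small that $\tau\ge4$. The function $u\mapsto\EE[\rho(\xi-u)\mid X]$ has derivative at most $\tau^{1-m}=\delta$ in absolute value at zero. For $|u|\le2$ its second derivative $\PP(|\xi-u|\le\tau\mid X)$ lies in $[\frac12,1]$. Therefore
\begin{equation}\label{eq:curv}
\mu(\ell_g-\ell_{g_0})\ge\tfrac14\|g-f\|^2-\delta\|g-f\|-4\delta^2\ge\tfrac1{16}\|h\|^2-7\delta^2 .
\end{equation}
We show below that
\begin{equation}\label{eq:Z}
\EE Z\le\delta^2,\qquad Z=\max_{g\in\Gcal}\bigl\{(\mu-\PP_n)(\ell_g-\ell_{g_0})-\tfrac1{32}\|h\|^2\bigr\}.
\end{equation}
Since $\PP_n(\ell_{\hat g}-\ell_{g_0})\le0$, \eqref{eq:curv} gives $\frac1{32}\|\hat g-g_0\|^2\le Z+7\delta^2$. This bounds the risk. The generalization gap is at most $\EE Z+\frac1{32}\EE\|\hat g-g_0\|^2\le C\delta^2$. Lemma~\ref{lem:bern}(ii) with $W_g=h^2$ gives $\EE\|\hat g-g_0\|_n^2\le2\EE\|\hat g-g_0\|^2+\delta^2$, which bounds the in-sample error.

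\textbf{Step 2. Moderate errors.}
Put $J=\lceil\log_2\tau\rceil$, $T=(768J)^{q-1}$ and $\zeta=\psi(\xi)$. Let $t$ range over those of $T,2T,4T,\dots$ that are smaller than $\tau$. There are at most $J$ of them. Put $\zeta_t=\zeta\,\II(t<|\zeta|\le2t)$. As $\psi$ is $1$-Lipschitz,
\[
\ell_{g_0}-\ell_g=W_g+\sum_t\zeta_th,\qquad|W_g|\le\bigl(|\zeta|\,\II(|\zeta|\le T)+2\bigr)|h| .
\]
We have $|W_g|\le6T$. Since $\EE[|\xi|\mid X]\le1$, also $\mu W_g^2\le10T\|h\|^2$. For $n\ge CTN$, Lemma~\ref{lem:bern}(ii) applied to $64W_g$ gives
\[
\EE\max_g\bigl\{(\PP_n-\mu)W_g-\tfrac1{64}\|h\|^2\bigr\}\le\delta^2/64 .
\]

\textbf{Step 3. Large errors.}
Fix $t$ and put $p=t^{-m}$ and $\lambda=256Jt$. Since $\PP(|\zeta|>t\mid X)\le p$, we can construct independent Bernoulli$(p)$ variables $I_i\ge\II(|\zeta_i|>t)$ that are independent of the design. Define $K$ and $F$ as in Step 4 of the previous proof, with the present $\lambda$ and $\Gcal$. Symmetrization and contraction give
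\[
\EE\max_g\Bigl\{(\PP_n-\mu)(\zeta_th)-\frac{\|h\|^2}{64J}\Bigr\}\le\frac{\EE F(K)}{64J}.
\]
We have $np\ge n\delta^q\ge C\log^q(1/\delta)$. Let $k=\lceil2np\rceil\le3np$ and $\sigma=\lambda k/n$. Then
\[
\delta\le\sigma\le768Jt^{1-m}\le1 .
\]
If $n\ge(768J)^qN$, then $N\sigma^q\le np\le k$, so $F(k)\le\Omega_k(\Gcal',\sigma)\le\delta^2$. Since $F$ is nondecreasing and $F(i)\le2\lambda i/n$, the Chernoff bound gives
\[
\EE F(K)\le\delta^2+2\lambda p\,\PP(K\ge k)\le\delta^2+e^{-np/3}\le2\delta^2 .
\]
Summing over $t$ and adding Step 2 proves \eqref{eq:Z}. \qed

\subsection{Proof of Proposition~\ref{prop:entropy}}

(i) Let $\Gcal$ be a maximal $\delta$-separated subset of $\Fcal$. Apply Lemma~\ref{lem:bern}(ii) with $W_g=\sigma\varepsilon(g-g_0)(X)$, $B=2\sigma$ and $A=2N_0(\delta)$. For $\sigma\ge\delta$ this gives $k(\Gcal,\delta,\sigma)\le\lceil32\sigma N_0(\delta)\rceil\le C\sigma N_0(\delta)$. Finally $\sigma^{1-q}\le\delta^{-1/(m-1)}$.

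(ii) \textbf{Step 1. The net.}
Let $J=\lfloor\log_2(1/\delta)\rfloor$ and $a_l=2^{-l}$, so that $\delta\le a_J<2\delta$. For $1\le l\le J$ take a family that attains $H(\delta,a_l)$ and truncate its members to $[-1,1]$. Let $\pi_lf$ be a member with $\|(|f-\pi_lf|-a_l)_+\|\le\delta$.

Set $g^0=0$, and let $g^l(x)$ be the point of the interval $[g^{l-1}(x)-a_{l-1},\,g^{l-1}(x)+a_{l-1}]$ nearest to $\pi_lf(x)$. Then $|g^l|\le1$. Moreover $|f-g^l|$ is at most the larger of $|f-\pi_lf|$ and the distance from $f$ to that interval. Hence
\[
(|f-g^l|-a_l)_+\le(|f-g^{l-1}|-a_{l-1})_+\vee(|f-\pi_lf|-a_l)_+ .
\]
It follows that $\|f-g^J\|\le(2+\sqrt J)\delta$, so the functions $g^J$ form a $\delta'$-net $\Gcal$. Also $|g^J-g^l|\le2a_l$. As $f$ varies, $g^l$ takes at most $e^{H_l}$ values, where $H_l=JH(\delta,a_l)$.

\textbf{Step 2. Its complexity.}
Fix $g_0\in\Gcal$ and $\sigma\in[\delta',1]$. Split $h=g^J-g_0$ as $h'+h''$, where $h'=h\,\II(|h|\le192\sigma)$. Lemma~\ref{lem:bern}(i) with $W=2\sigma\varepsilon h'$ and $B=384\sigma^2$ gives
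\[
\EE\max\Bigl\{\frac\sigma k\sum_{i\le k}\varepsilon_ih'(X_i)-\tfrac12\|h\|^2\Bigr\}\le\frac{C\sigma^2H_J}k .
\]
Let $A_l=\{|g^l-g_0|\ge4a_l\}$ and $\Lambda=\{l\le J:a_l\ge16\sigma\}$. Then $\{|h|\ge6a_l\}\subset A_l\subset\{|h|\ge2a_l\}$. At a point where $h''\ne0$, the first $l$ with $|h|\ge6a_l$ belongs to $\Lambda$ and satisfies $|h|<12a_l$. Thus
\[
|h''|\le12\sum_{l\in\Lambda}a_l\II_{A_l},\qquad\sum_la_l^2P(A_l)\le\tfrac13\|h\|^2 .
\]
Since $24\sigma a_l\le\frac32a_l^2$ for $l\in\Lambda$,
\[
\sigma\PP_k|h''|-\tfrac12\|h\|^2\le12\sigma\sum_{l\in\Lambda}a_l\,[\PP_k(A_l)-2P(A_l)].
\]
By Lemma~\ref{lem:bern}(i), the maximum of the $l$th bracket has expectation at most $2H_l/k$. Hence
\[
k(\Gcal,\delta',\sigma)\le1+C\delta^{-2}\Bigl(\sigma^2H_J+\sigma\sum_{l\le J}a_lH_l\Bigr).
\]
Multiply by $\sigma^{-q}$ and use $\sigma^{2-q}\le1+\delta^{2-q}$ and $\sigma^{1-q}\le\delta^{1-q}$. The term $\delta^{-q}H(\delta,\delta)$ is covered by $a=\delta$ in the supremum. Finally $N_0(\delta')\le\delta^{-2}H(\delta,\delta)$, because $\delta'\ge4\delta$. \qed

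\section{Proof of Results in Section~\ref{sec:relu}}

\subsection{Selecting Bumps from Marked Points}

Let $X_1^*,\dots,X_n^*$ be independent with law $P$. Mark each index independently with probability $\pi$, and let $I_i$ indicate that $i$ is marked. Put $A_b=\bigcup_lA_{b,l}$. Let $\omega_b$ be the $l$ for which $A_{b,l}$ contains the first marked point in $A_b$. If $A_b$ contains no marked point, draw $\omega_b$ uniformly and independently.

\begin{lemma}\label{lem:sel}
Suppose $n\pi\le j/2$. Conditionally on $I_i=1$, the vector $\omega$ is uniform, $\EE f_\omega(X_i^*)\ge\kappa/2$, and the law of $X_i^*$ given $\omega$ has density at most $M$ with respect to $P$.
\end{lemma}
\begin{proof}
Given the marks and the sets $A_b$ that contain the points, the coordinates of $\omega$ are independent and uniform. Conditioning further on $X_i^*$ fixes at most one coordinate. Bayes' formula gives the density bound. The point $X_i^*$ lies in some $A_b$ with probability at least $\kappa$. Since $P(A_b)\le1/j$, it is then the only marked point there with probability at least $1-n\pi/j\ge\frac12$. In that case $f_\omega(X_i^*)=1$.
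\end{proof}

\subsection{Proof of Theorem~\ref{thm:bump}(i)}

Put $\delta_1=\kappa/(8\sqrt M)$ and let $\Gcal$ be any $\delta_1$-net. Choose $g_0,g_\omega\in\Gcal$ within $\delta_1$ of $0$ and $f_\omega$. Then $\|g_\omega-g_0\|^2\le4/M$.

Let $k\ge j$. Apply Lemma~\ref{lem:sel} to $X_1,\dots,X_j$, marking $i$ when $\varepsilon_i=1$. Given $\varepsilon_i=-1$, the vector $\omega$ is independent of $X_i$. So for $i\le j$ and large $M$,
\[
\EE\varepsilon_ig_\omega(X_i)\ge\tfrac12\bigl(\kappa/2-\sqrt M\delta_1\bigr)-\tfrac12\bigl(2/M+\delta_1\bigr)\ge\kappa/8 .
\]
For $i>j$ the expectation is zero. Therefore
\[
\Omega_k(\Gcal,\delta_1)\ge\frac{\kappa\delta_1j}{8k}-\frac4M>\delta_1^2\qquad\text{for }j\le k\le\frac{\kappa\delta_1jM}{40}.
\]
This range is nonempty for large $M$. Taking $\sigma=\delta_1$ in \eqref{eq:N} gives $N(\delta_1)\ge c\,\delta_1^{1-q}jM\ge c\,jM^{(q+1)/2}$. Now apply Theorem~\ref{thm:main}(i). \qed

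\subsection{Proof of Theorem~\ref{thm:bump}(ii)}

The hypotheses weaken as $\delta$ grows, so we may take $\delta^2=c_0/M$. We choose, in this order, $K$ large, $c_0$ small, $C_1$ large and the lower bound on $M$. In this proof $C$ depends only on $L$. Since $\psi$ is $L$-Lipschitz and $\psi(0)=0$,
\begin{equation}\label{eq:smooth}
\begin{aligned}
|\rho(x+v)-\rho(x)|&\le L(|x||v|+v^2),\\
|\rho(x+v+w)-\rho(x+v)-\rho(x+w)+\rho(x)|&\le L|v||w| .
\end{aligned}
\end{equation}

For a sample $S$ let $R_S(g)=\frac1n\sum_i\rho(Y_i-g(X_i))$, and let $\hat g_S$ be the estimator. By \eqref{eq:M}, any two samples satisfy $R_{S'}(\hat g_{S'})+\pen(\hat g_{S'})\le R_{S'}(\hat g_S)+\pen(\hat g_S)+\delta^2$. Sum this along a closed cycle of samples. The penalties cancel, and
\begin{equation}\label{eq:cycle}
0\le\sum_{\text{steps }S\to S'}\bigl\{R_{S'}(\hat g_S)-R_S(\hat g_S)+\delta^2\bigr\}.
\end{equation}
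This is a form of cyclic monotonicity \cite{Roc}. It is the only property of M-estimators that we use.

Put
\[
p=K(\delta^q\vee\delta^2),\qquad T=(4p)^{-1/m},\qquad t=(1-p)T,\qquad\xi_i=T(B_i-p),
\]
where the $B_i$ are independent Bernoulli$(p)$ variables. If $B'$ is Bernoulli$(p')$ with $p'\le2p$, then $\EE|T(B'-p')|^m\le2p'T^m\le1$. For large $M$ we have $p\le\frac14$, $pT\le1$, $t\asymp M^{\nu/2}$ and
\begin{equation}\label{eq:par}
pt\ge K^{1/q}\delta/8,\qquad\delta^2/p\le1/K,\qquad(\EE\xi_i^2)^{1/2}\le2t\sqrt p .
\end{equation}

\textbf{Step 1. A long cycle shows that $\psi(t)\ge t/(2L)$.}
Let $\eta=1/\lceil1/\delta\rceil$ and $b=\EE\psi(\xi_1)$. Keep one design $X_1,\dots,X_n$ throughout the cycle. Pass through the responses $(z+\xi_i)_i$ for $z=0,\eta,\dots,1$, then through the noiseless responses $(z)_i$ for $z=1,1-\eta,\dots,0$, and return to the start. Each sample comes from a law in $\Pcal$ with constant regression function $z$. Hence $u=\hat g_S-z$ satisfies $\EE\|u\|_n^2\le\delta^2$.

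In an upward step, with $u_i=u(X_i)$,
\[
\rho(\xi_i+\eta-u_i)-\rho(\xi_i-u_i)\le\eta\psi(\xi_i)+L\eta(|u_i|+\eta).
\]
So the expected change of $R$ is at most $\eta(b+2L\delta)$. In a downward step it is at most $2L\eta\delta$. By \eqref{eq:smooth}, $|\rho(\xi_i-u_i)-\rho(-u_i)-\rho(\xi_i)|\le L|\xi_i||u_i|$. Thus the terms $\rho(\xi_i)$ cancel between the step that removes the noise and the step that restores it. By the Cauchy--Schwarz inequality, these two steps together contribute at most $4L\delta t\sqrt p$. The cycle has at most $6/\delta$ steps, so \eqref{eq:cycle} gives
\[
b\ge-C\delta-C\delta t\sqrt p .
\]
On the other hand, Assumption~\ref{ass:loss} gives $b=p\psi(t)+(1-p)\psi(-pT)\le p\psi(t)-pt/L$. By \eqref{eq:par}, for large $K$,
\[
\psi(t)\ge t\bigl(1/L-CK^{-1/q}-CK^{-1/2}\bigr)\ge t/(2L).
\]
For large $M$ it follows that
\begin{equation}\label{eq:gain}
\rho(t)-\rho(t-v)\ge vt/(4L),\qquad0\le v\le1 .
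\end{equation}

\textbf{Step 2. Two coupled samples.}
Put $\pi=C_1/(Mt)$. For large $M$ we have $\pi\le p$ and $\pi t\le1$. We show that $n\pi>j/2$, which is the claim. Suppose instead that $n\pi\le j/2$. Draw $(I_i,X_i^*)_i$ and $\omega$ as in Lemma~\ref{lem:sel}, independently of $(X_i,B_i)_i$. Define two samples by
\[
(X_i^0,Y_i^0)=\begin{cases}(X_i,\xi_i),&I_i=0,\\(X_i^*,t),&I_i=1,\end{cases}\qquad
(X_i^1,Y_i^1)=(X_i,f_\omega(X_i)+\xi_i).
\]
In the first sample, $Y_i^0=T(B_i\vee I_i-p)$ is independent of $X_i^0\sim P$ and has mean $\pi t$. So this sample is i.i.d.\ from a law in $\Pcal$ with constant regression function $\pi t$. Given $\omega$, the second sample is i.i.d.\ from a law in $\Pcal$ with regression function $f_\omega$. Let $\hat g_0,\hat g_1$ be the two estimators, and put $u_0=\hat g_0-\pi t$ and $u_1=\hat g_1-f_\omega$.

Write $\bar\EE Z_i=(n\pi)^{-1}\sum_i\EE[I_iZ_i]$ for the average at a marked index. We claim that
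\begin{equation}\label{eq:marked}
\bar\EE u_0(X_i^*)^2\vee\bar\EE u_0(X_i)^2\le1/K,\qquad\bar\EE u_1(X_i^*)^2\vee\bar\EE u_1(X_i)^2\le c_0 .
\end{equation}
Given the first sample, an index is marked with probability at most $\pi/p$, because a marked observation looks like any other response equal to $t$. Hence $\bar\EE u_0(X_i^*)^2\le\EE\|u_0\|_n^2/p$. At a marked index, $X_i$ is independent of the first sample, so $\bar\EE u_0(X_i)^2\le\EE\|u_0\|^2/p$. Both are at most $1/K$ by \eqref{eq:par}. The second sample depends on the marks and on the $X_i^*$ only through $\omega$. Lemma~\ref{lem:sel} therefore gives $\bar\EE u_1(X_i^*)^2\le M\delta^2=c_0$ and $\bar\EE u_1(X_i)^2\le\delta^2$. This proves \eqref{eq:marked}.

\textbf{Step 3. A cycle of length two.}
For $a\in\{0,1\}$ put
\[
D_i^a=\rho(Y_i^a-\hat g_0(X_i^a))-\rho(Y_i^a-\hat g_1(X_i^a)).
\]
Applied to the two samples, \eqref{eq:cycle} reads $\frac1n\sum_i(D_i^0-D_i^1)\le2\delta^2$.

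At an unmarked index, \eqref{eq:smooth} gives
\[
|D_i^0-D_i^1|\le L\bigl(f_\omega|\hat g_0-\hat g_1|\bigr)(X_i)\le L\bigl(2f_\omega+\tfrac12u_0^2+\tfrac12u_1^2\bigr)(X_i).
\]
The unmarked indices thus contribute at most $L(4/M+\delta^2)$ in expected absolute value. Consequently
\begin{equation}\label{eq:contra}
\pi\,\bar\EE(D_i^0-D_i^1)\le7L/M .
\end{equation}
At a marked index, \eqref{eq:smooth} and \eqref{eq:gain} give
\[
D_i^0\ge\Bigl[\frac t{4L}f_\omega-L\bigl(t|\hat g_0|+\hat g_0^2\bigr)-L\bigl(t|u_1|+u_1^2\bigr)\Bigr](X_i^*).
\]
By Lemma~\ref{lem:sel} and \eqref{eq:marked},
\[
\bar\EE D_i^0\ge t\Bigl[\frac\kappa{8L}-2L\bigl(\pi t+K^{-1/2}+\sqrt{c_0}\bigr)\Bigr].
\]
Compare both terms of $D_i^1$ with $\rho(\xi_i)$. Then \eqref{eq:smooth}, \eqref{eq:par} and \eqref{eq:marked} give $\bar\EE|D_i^1|\le C(t\sqrt p+1)$. Recall that $\pi t=C_1/M$, and that $p\to0$ and $t\to\infty$ as $M\to\infty$. For $K$ large, $c_0$ small and $M$ large, we obtain $\bar\EE(D_i^0-D_i^1)\ge\kappa t/(16L)$. Then \eqref{eq:contra} forces $C_1\le112L^2/\kappa$. Choosing $C_1$ larger gives a contradiction. \qed

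\subsection{Proof of Corollary~\ref{cor:relu}}

\textbf{Upper bounds.}
The pseudo-dimension of $\Fcal$ is at most $C(DW)^2\log(DW)$ \cite{BHLM}. A class with values in $[-1,1]$ and pseudo-dimension $V$ has no $\delta$-separated subset of size larger than $(e/\delta)^{CV}$ \cite{Hau}. Hence $N_0(\delta)\lesssim_{\log}(DW)^2\delta^{-2}$. Apply the proof of Theorem~\ref{thm:main}(ii) to the net of Proposition~\ref{prop:entropy}(i), which lies in $\Fcal$. The bound on $n_*$ is Lemma~\ref{lem:info}(iii).

\textbf{Lower bounds.}
By Theorem~\ref{thm:bump}, it suffices to construct $(j,M)$-bumps with $M=\lfloor c\,\delta^{-2}\rfloor$ and $j\gtrsim_{\log}(DW)^2$. We use Propositions 4.3 and 4.4 of \cite{LSYZ}. For positive integers $w_0,d_0,r$ and $j=w_0^2d_0^2$, they state the following.
\begin{itemize}
\item For $0<\Delta\le1/(3j)$, there is a ReLU network $\phi_1$ of width $4w_0+3$ and depth $4d_0+5$ that equals $b$ on $[b/j,(b+1)/j-\Delta]$ for $0\le b<j$.
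\item For any $z_0,\dots,z_{j-1}\in[0,1]$, there is a ReLU network $\phi_2$ of width at most $Crw_0\log(2w_0)$ and depth at most $Cd_0\log(2d_0)$ with $|\phi_2(b)-z_b|\le j^{-r}$ for $0\le b<j$.
\end{itemize}
Take $d_0\ge2$, $r=\lceil\log_2(16M)\rceil$, $w=1/(jM)$ and $\Delta=w/4$. Then $j^{-r}\le w/8$. Divide each interval $[b/j,(b+1)/j]$ into $M$ cells of length $w$. Let $A_{b,l}$ be the set of $x$ whose first coordinate $x_1$ is within $w/8$ of the center of cell $l$ of interval $b$. These sets have total probability $1/4$.

Given $\omega$, let $z_b$ be the center of cell $\omega_b$ of interval $b$, and put
\[
f_\omega(x)=1\wedge\Bigl(3-\frac8w\bigl|x_1-\phi_2(\phi_1(x_1))\bigr|\Bigr)_+ .
\]
This function equals one on each $A_{b,\omega_b}$. It vanishes outside the selected cells and the $j$ exceptional intervals of length $\Delta$, so $Pf_\omega\le2/M$. It belongs to $\Fcal(d,D,W)$ for suitable $w_0\ge cW/(r\log W)$ and $d_0\ge cD/\log D$. \qed

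\section{Proof of Results in Section~\ref{sec:phase}}

\subsection{Proof of Theorem~\ref{thm:phase}}

For $\delta^2\le\delta_1\le a\le1$, condition \eqref{eq:ent} gives $H(\delta_1,a)\lesssim_{\log}D_\Fcal a^{-\gamma}$. Take $\delta_1=c\,\delta/\sqrt{\log(1/\delta)}$. Proposition~\ref{prop:entropy}(ii) and Theorem~\ref{thm:main}(ii) give
\[
\nM(\delta)\lesssim_{\log}D_\Fcal\bigl(\delta^{-2-\gamma}+\delta^{-q-\gamma}+\delta^{-q-1}\bigr).
\]
Lemma~\ref{lem:info}(iii) gives the upper bound on $n_*$.

For the lower bounds let $P$ be uniform on $[0,1]$. First let $\Fcal$ consist of the constants and the functions of Lemma~\ref{lem:info}(ii), where the $\varphi_b$ are the indicators of $K=\lfloor D_\Fcal\eta^{-\gamma}/2\rfloor$ equal intervals. These functions are within $\eta$ of zero in sup-norm, so \eqref{eq:ent} holds. Thus $\nM(\delta)\ge n_*(\delta)\ge cD_\Fcal\delta^{-\bar q-\gamma}$.

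Next let $j=\lfloor D_\Fcal/3\rfloor$ and $M=\lfloor c\,\delta^{-2}\rfloor$, and partition $[0,1]$ into $jM$ equal intervals $A_{b,l}$. Let $\Fcal$ consist of the constants and the $M^j$ indicators of the sets $\bigcup_bA_{b,\omega_b}$. Again \eqref{eq:ent} holds, and Theorem~\ref{thm:bump}(i) gives $\nM(\delta)\ge cD_\Fcal\delta^{-q-1}$. \qed

\subsection{Proof of Theorem~\ref{thm:besov}}

\textbf{Upper bounds.}
Let $E_lf$ be the average of $f$ over the dyadic cubes of side $2^{-l}$. Jensen's inequality and the definition of $\Bcal^s_p$ give $\|f-E_lf\|_p^p\le C2^{-lsp}$. The same bound then holds for $\Delta_l=E_lf-E_{l-1}f$. Let $l^*$ be the first integer with $2^{-l^*sp}\le\delta^2$. Since $f$ is bounded, $\|f-E_{l^*}f\|\le C\delta$.

Fix $a\in[\delta,1]$. For $1\le l\le l^*$ put $\lambda_l=(\delta^22^{lsp})^{1/(2-p)}\le C$. Replace by zero every value of $\Delta_l$ of absolute value at most $\lambda_l$. The squared $L^2$ error is at most $\lambda_l^{2-p}\|\Delta_l\|_p^p\le C\delta^2$. Round the remaining values, and the constant $E_0f$, toward zero to multiples of $a$.

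With $b=a\vee\lambda_l$ we have $2^{lsp}\le b^{2-p}\delta^{-2}$. By Markov's inequality, the number of cubes on which the rounded $\Delta_l$ is nonzero is at most
\[
C2^{l(d-sp)}b^{-p}\le C\bigl(b^{2-p}\delta^{-2}\bigr)^{\beta/2-1}b^{-p}=Cb^{\beta-2-\gamma}\delta^{2-\beta}.
\]
Each such cube and its value can be chosen in at most $\delta^{-C}$ ways. Summing over the levels,
\[
H(Cl^*\delta,Cl^*a)\lesssim_{\log}\max_{a\le b\le C}b^{\beta-2-\gamma}\delta^{2-\beta}.
\]
Rescale $\delta$ and $a$ by a logarithmic factor. This gives
\[
H(\delta,\delta)\lesssim_{\log}\delta^{-\gamma}+\delta^{2-\beta},\qquad
\sup_{\delta\le a\le1}aH(\delta,a)\lesssim_{\log}\delta^{1-\gamma}+\delta^{2-\beta}.
\]
The upper bounds now follow from Proposition~\ref{prop:entropy}(ii), Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:info}(iii).

\textbf{Lower bounds.}
Partition $[0,1]^d$ into cubes of side $w$. On each cube take a $(C/w)$-Lipschitz function $\varphi$ with values in $[0,1]$ that vanishes off the cube and equals one on the concentric cube of side $w/2$. If $f$ is $\eta$ times a sum of $k$ of these functions, then
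\begin{equation}\label{eq:mod}
\int|f(x+v)-f(x)|^p\dd x\le2kw^d\eta^p\,(1\wedge C|v|/w)^p\le Ckw^d\eta^p\,(|v|/w)^{sp}.
\end{equation}
First take $\eta=C\delta$ and $w\asymp\delta^{1/s}$ with a large constant. By \eqref{eq:mod}, all such sums lie in $\Bcal^s_p$. Lemma~\ref{lem:info}(ii) gives $\nM(\delta)\ge n_*(\delta)\ge c\,\delta^{-\bar q-\gamma}$.

Next take $\eta=1$, $M=\lfloor c\,\delta^{-2}\rfloor$, $w\asymp M^{-1/(sp)}$ with a large constant, and $j=\lfloor w^{-d}/M\rfloor\asymp M^{\beta/2-1}$. Here $j\ge1$ for small $\delta$, because $\beta>2$. By \eqref{eq:mod}, every sum of $j$ of the functions $\varphi$ lies in $\Bcal^s_p$. Arrange $jM$ of the cubes in $j$ groups of size $M$. This shows that $\Bcal^s_p$ carries $(j,M)$-bumps with $\kappa=2^{-d-1}$. Theorem~\ref{thm:bump}(i) gives $\nM(\delta)\ge c\,\delta^{-(q-1+\beta)}$.

The last assertion of the theorem follows because $q-1+\beta>\bar q+\beta-2$ for every $m>1$. \qed

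\end{document}
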